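# Rates of stability for the conditional distributions of partially observed Markov chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $(X_n,Y_n)$ be a stationary Markov chain in a Polish space, of which only $(Y_n)$ is observed. Tong and van Handel proved, without a rate, that the nonlinear filter is stable when the chain is nondegenerate and suitably ergodic. We prove that the filter inherits the mixing rate of the chain up to a linear change of time, whether that rate is polynomial, stretched exponential or exponential. In particular, every geometrically ergodic hidden Markov model with a positive observation density has an exponentially stable filter. The same rates hold for degenerate models whenever the filter is stable at all, and we give a necessary and sufficient condition for this on a finite time window. For nondegenerate chains, we also replace the forward and backward ergodicity assumptions of Tong and van Handel by one condition that is weaker than either.

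## 1. Introduction

Let $Z_n=(X_n,Y_n)$ be a stationary Markov chain whose first coordinate is hidden. What the observations reveal about the current hidden state is described by the nonlinear filter $\Pi_n=\mathbf P(X_n\in\cdot\,|Y_0,\dots,Y_n)$. This paper compares the speed at which the chain forgets its initial state with the speed at which the filter does. In total variation, these are measured by
$$\beta_n=\mathbf E\|\mathbf P(Z_n\in\cdot\,|Z_0)-\mathbf P(Z_n\in\cdot)\|,\qquad b_n=\mathbf E\|\mathbf P(X_n\in\cdot\,|X_0,Y_0,\dots,Y_n)-\Pi_n\|.$$
There are two natural questions.

1. Does $\beta_n\to0$ imply $b_n\to0$?
2. When it does, is the rate of convergence preserved?

The first question has its origin in the work of Kunita [Kun71]. In general the answer is negative [Kai75, BCL04]. A noisy version of the standard counterexample also shows what can be expected of the second.

**Example 1.1.** Let $(\xi_n)$ be independent fair signs, and let $(\zeta_n)$ be further independent signs with $\mathbf P(\zeta_n=-1)=p<1/2$. Put $X_n=(\xi_n,\xi_{n+1})$ and $Y_n=\xi_n\xi_{n+1}\zeta_n$. Then $\beta_n=0$ for $n\ge2$. Given the observations, the products $\xi_k\xi_{k+1}$ are independent with means $\pm(1-2p)$, and therefore
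$$b_n=\tfrac12(1-2p)^{n-1},\qquad n\ge1.$$
The filter is unstable for $p=0$. For $p>0$ it is exponentially stable, with an exponent that cannot be bounded below in terms of $(\beta_n)$.

Noise gives a positive answer to the first question in great generality. This was shown by van Handel [vH09] for hidden Markov models with a positive observation density. Tong and van Handel [TvH12] extended it to all *nondegenerate* chains, whose transition kernel is equivalent to a product of two kernels. Their results, and the infinite-dimensional extensions in [TvH14], rest on martingale convergence and give no rate. The problem of a quantitative theory is raised at the end of the introduction of [TvH14].

The known answers to the second question need much more structure. Exponential stability holds when the transition kernel $P_0$ of the signal has a density bounded above and below [AZ97, DG01], and the lower bound is relaxed in [CL04]. Chains with finitely many hidden states are treated in [LS21]. The results closest to ours are those of Kleptsyna and Veretennikov [KV08] and of Douc, Fort, Moulines and Priouret [DFMP09]; see also [GW17]. They obtain polynomial and exponential rates on noncompact spaces from a local two-sided bound
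$$\varepsilon^-\sigma(A\cap C)\le P_0(x,A\cap C)\le\varepsilon^+\sigma(A\cap C),\qquad x\in C,\tag{1.1}$$
on large sets $C$, where $\varepsilon^->0$ and $\sigma(C)>0$. In [KV08] this is done for a class of recurrent signals observed in additive noise. In [DFMP09] it is combined with a condition linking the likelihood to a drift function, and with integrability conditions on the log-likelihood. Such assumptions do not follow from ergodicity.

**Example 1.2.** Let $(\xi_n)$ be a stable Gaussian autoregression of order two. Put $X_n=(\xi_{n-1},\xi_n)$ and $Y_n=h(X_n)+\eta_n$, where $h$ is measurable and the i.i.d. noise has a positive density. The signal is geometrically ergodic. However, $P_0((x^1,x^2),\cdot)$ is carried by $\{x^2\}\times\mathbb R$, so a set satisfying (1.1) lies in a line and has stationary probability zero. If one passes to several steps, the intermediate observations enter the kernel.

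Our main result answers the second question without assumptions of this kind. For every nondegenerate chain and every concave $\psi$ with $\psi(0)=0$ and $\psi(t)\to\infty$,
$$\beta_n=O(e^{-\psi(n)})\quad\Longrightarrow\quad b_n=O(e^{-\psi(cn)})\ \text{ for some }c>0.\tag{1.2}$$
Thus exponential mixing gives exponential stability, and $\beta_n=O(n^{-a})$ gives $b_n=O(n^{-a})$ with the same exponent. Nondegeneracy serves only to ensure stability: (1.2) holds for every chain with $b_n\to0$, and we characterize these chains. We assume throughout that the observations are generated by the model, and the constant $c$ is not explicit. In contrast, [DFMP09, GW17] allow misspecified observations.

The idea of the proof is to insert random *cuts*, across which the hidden past and future are independent given the observations. Two conditionally independent copies of the hidden process can exchange their futures at any cut that they share. We know little about the joint behavior of the copies, but each of them has the law of the original chain. If each copy admits a cut more than half of the time, then they often admit one simultaneously. This reduces filter stability to a deviation estimate for the unconditioned chain.

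Several ingredients are borrowed. Cuts are a conditional form of the splitting of Nummelin [Num78] and Athreya and Ney [AN78]. We construct them by composing two densities, as in the existence proof for small sets [MT09, Section 5.2]. Counting the joint visits of two copies to a set satisfying (1.1) is the method of [KV08, DFMP09]. The new point is that cuts, which may depend on the observations, exist in sufficient quantity in every model with a stable filter.

Section 2 states the results and gives sufficient conditions. Section 3 develops the properties of cuts, and Sections 4–7 contain the proofs of the theorems. Two elementary lemmas and a list of notation appear in the appendices.

## 2. Preliminaries and main results

### 2.1. The canonical setup

Let $E$ and $F$ be Polish spaces, let $Z_n=(X_n,Y_n)$ be the coordinates of $(E\times F)^{\mathbb Z}$, and let $\Theta$ be the shift, so that $Z_n\circ\Theta=Z_{n+1}$. For a finite or infinite interval $I\subset\mathbb Z$, write $Y_I=(Y_k)_{k\in I}$ and $\mathcal F^Y_I=\sigma(Y_I)$. We abbreviate $Y_{k,n}=Y_{[k,n]}$ and $\mathcal F^Y_+=\mathcal F^Y_{[0,\infty[}$, and use the same notation for $X$ and $Z$.

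Total variation is normalized as $\|\mu-\nu\|=\sup_A|\mu(A)-\nu(A)|$. For random variables in Polish spaces, put
$$\beta(U,V\,|\,W)=\mathbf E\|\mathbf P(V\in\cdot\,|U,W)-\mathbf P(V\in\cdot\,|W)\|,$$
and omit $W$ when it is constant. This is also the mean distance between the conditional law of $(U,V)$ given $W$ and the product of its marginals. In particular, it is symmetric in $U$ and $V$.

Densities, Lebesgue decompositions and disintegrations of kernels between Polish spaces have jointly measurable versions [Kal17, Chapter 1]. We always use such versions.

### 2.2. The model

Fix a transition kernel $P$ on $E\times F$ with an invariant probability $\pi$. Let $\mathbf P$ be the law of the two-sided stationary chain. Let $\mathbf P^\mu$ be the law of $(Z_n)_{n\ge0}$ when $Z_0$ has law $\mu$, and put $\mathbf P^z=\mathbf P^{\delta_z}$. We write $\mu(dx,dw)=\mu_w(dx)\mu^Y(dw)$ for the disintegration of $\mu$ over $F$, and $\lambda=\pi(\cdot\times F)$.

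The sequence $\beta_n=\beta(Z_0,Z_n)$ is nonincreasing. By the Markov property, $\beta_n$ bounds the covariance between a $[0,1]$-valued function of $Z_{]-\infty,0]}$ and one of $Z_{[n,\infty[}$.

Let $s_k(\mu)$ be the mass of the singular part of $\mu P^k$ with respect to $\pi$. Then
$$0\le h_n\le1,\quad\pi(h_n)\to0\quad\Longrightarrow\quad\limsup_{n\to\infty}\mu P^k(h_n)\le s_k(\mu).\tag{2.1}$$
We call $\mu$ *admissible* if $s_k(\mu)\to0$. This holds if $\mu\ll\pi$, or if $\|\mu P^k-\pi\|\to0$.

A *rate function* is a concave $\psi:[0,\infty[\,\to[0,\infty[$ with $\psi(0)=0$ and $\psi(t)\to\infty$. It is nondecreasing and subadditive, and $\psi(st)\ge s\psi(t)$ for $0\le s\le1$. The main examples are $a\log(1+t)$ and $at^\alpha$, with $a>0$ and $0<\alpha\le1$.

### 2.3. The nonlinear filter

Let $\Pi_n^\mu$ be a version of $\mathbf P^\mu(X_n\in\cdot\,|Y_{0,n})$. Let $\rho^n_y$ be the law of $(X_0,X_n)$ given $Y_{0,n}=y$ under $\mathbf P$. Define
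$$b_n=\beta(X_0,X_n\,|\,Y_{0,n}),\qquad b_n^*=\sup_{I\supset[0,n]}\beta(X_{]-\infty,0]},X_{[n,\infty[}\,|\,Y_I),$$
where the supremum is over intervals. We call the filter *stable* if $b_n\to0$. The sequence $b_n^*$ is nonincreasing and dominates $b_n$. It also controls smoothing distributions, including the law of $X$ given the whole observation path.

### 2.4. Main results

None of the following assumptions is a standing one. The first is taken from [TvH12].

**Assumption 2.1 (Nondegeneracy).** For some transition kernels $P_0$ on $E$ and $Q$ on $F$, and some measurable $g$ with values in $]0,\infty[$,
$$P(x,w,dx',dw')=g(x,w,x',w')P_0(x,dx')Q(w,dw').$$

Given $P_0$, the Lebesgue decomposition provides measurable functions $p_n\ge0$ and sets $H_n\subset E\times E$ such that, for every $x$,
$$\mathbf 1_{H_n}(x,x')P_0^n(x,dx')=p_n(x,x')\lambda(dx'),\qquad\lambda\{x':(x,x')\in H_n\}=1.\tag{2.2}$$

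**Assumption 2.2 (Primitivity).** We have $(\lambda\otimes\lambda)\{p_n=0\}\to0$ as $n\to\infty$.

For degenerate models we use the following notion.

**Definition 2.3.** A *cut* of length $m\ge1$ is a measurable function $q:E\times E\times F^{m+1}\to[0,1]$ such that, for almost every $y$, the measure $q(x,x',y)\rho^m_y(dx,dx')$ is a product of two finite measures, possibly zero. We also write $q$ for the random variable $q(X_0,X_m,Y_{0,m})$.

Any measurable family of product measures $\sigma_y\le\rho^m_y$ defines a cut $q=d\sigma_y/d\rho_y^m$. This cut is positive $\rho_y^m$-a.e. on every set on which $\rho^m_y\ll\sigma_y$.

**Assumption 2.4 (Majority).** There is a cut $q$, of some length $m$, such that $\mathbf P(q>0\,|\,Y_{0,m})>1/2$ with positive probability.

We first characterize stability, with no restriction on the observations.

**Theorem 2.5.** *The following are equivalent.*

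1. *The filter is stable.*
2. *$b_n^*\to0$.*
3. *For every $\varepsilon>0$ there is a cut with $\mathbf P(q>0)>1-\varepsilon$.*

*If $\mathbf P$ is ergodic for $\Theta$, they are also equivalent to each of the following.*

4. *$b_m<1/16$ for some $m\ge1$.*
5. *Assumption 2.4 holds.*

*Whenever the filter is stable, we have, up to $\mathbf P$-null sets,*
$$\bigcap_{n\ge0}\mathcal F^Y_+\vee\mathcal F^X_{[n,\infty[}=\mathcal F^Y_+,\qquad\bigcap_{n\ge0}\mathcal F^Y_{]-\infty,0]}\vee\mathcal F^X_{]-\infty,-n]}=\mathcal F^Y_{]-\infty,0]}.\tag{2.3}$$

For nondegenerate chains, stability follows from a condition on null sets alone.

**Theorem 2.6.** *Under Assumptions 2.1 and 2.2, the filter is stable.*

The next theorem is the main result of the paper.

**Theorem 2.7.** *Let $\psi$ be a rate function with $\beta_n=O(e^{-\psi(n)})$. Suppose that either Assumption 2.1 or Assumption 2.4 holds. Then there are $C<\infty$ and $c>0$ such that*
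$$b_n\le b_n^*\le Ce^{-\psi(cn)}\qquad\text{for all }n\ge1.$$

Together with Theorem 2.5, this gives a dichotomy for every chain with $\beta_n=O(e^{-\psi(n)})$. Either $b_n\ge1/16$ for all $n\ge1$, or $b_n=O(e^{-\psi(cn)})$ for some $c>0$.

We turn to filters started from a wrong initial law, which may be singular with respect to the true one.

**Theorem 2.8.** *Suppose that the filter is stable, and let $\mu,\nu$ be admissible. Assume that*
$$\mathbf P^\mu|_{\mathcal F^Y_+}\ll\mathbf P^\nu|_{\mathcal F^Y_+}.\tag{2.4}$$
*This is automatic if $\mu\ll\nu$, or if Assumptions 2.1 and 2.2 hold and $\mu^Y\ll\nu^Y$. Then $\Delta_n=\|\Pi_n^\mu-\Pi_n^\nu\|\to0$, $\mathbf P^\mu$-a.s.*

*Suppose also that $\beta_n+\|\mu P^n-\pi\|+\|\nu P^n-\pi\|=O(e^{-\psi(n)})$ for a rate function $\psi$. Then, with a constant $c>0$ that does not depend on $\mu$ or $\nu$:*

1. *the sequence $e^{\psi(cn)}\Delta_n$ is tight under $\mathbf P^\mu$;*
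2. *$\Delta_n=O((\log n)^2e^{-\psi(cn)})$, $\mathbf P^\mu$-a.s.;*
3. *$\mathbf E^\mu\Delta_n=O(e^{-\psi(cn)})$ if $\mu\le M\nu$ for some $M<\infty$.*

Finally, we consider the law of the filter. The barycenter of a probability $\mathsf m$ on $\mathcal P(E)\times F$ is $\int\sigma\otimes\delta_w\,\mathsf m(d\sigma,dw)$. Under Assumption 2.1, there is a kernel $\Gamma$ such that $(\Pi_n^\mu,Y_n)$ is a $\Gamma$-Markov chain under every $\mathbf P^\mu$, and $\Gamma$ has an invariant probability with barycenter $\pi$ [TvH12, Lemmas 6.1 and 6.2].

**Theorem 2.9.** *Under Assumptions 2.1 and 2.2, $\Gamma$ has exactly one invariant probability $\mathsf m_*$ with barycenter $\pi$. If $\mathsf m$ has barycenter $\mu$, then*
$$|\mathsf m\Gamma^n(\Phi)-\mathsf m_*(\Phi)|\le2b_{n-k}+2\|\mu P^k-\pi\|,\qquad0\le k<n,$$
*for every measurable $\Phi:\mathcal P(E)\times F\to[0,1]$ satisfying $|\Phi(\sigma,w)-\Phi(\sigma',w)|\le\|\sigma-\sigma'\|$.*

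**Remark 2.10.** These results are sharp in three respects.

- If $Y$ is i.i.d. and independent of $X$, then $b_n=\beta_n$ for $n\ge1$. So the polynomial exponent in Theorem 2.7 cannot be improved.
- Example 1.1 with small $p>0$ shows that $c$ cannot be chosen in terms of $(\beta_n)$ and $\psi$ alone.
- In Example 1.1 with $p=0$, the cut $q=\mathbf 1_{\{\xi_1=1\}}$ has $\mathbf P(q>0\,|\,Y_{0,m})=1/2$. So the strict inequality in Assumption 2.4 is needed.

### 2.5. Sufficient conditions

#### 2.5.1. General nondegenerate chains

Besides nondegeneracy, the main theorems of [TvH12] assume both $\beta(Z_0,X_n)\to0$ and $\beta(X_0,Z_n)\to0$. Each of these implies $\beta(X_0,X_n)\to0$.

**Lemma 2.11.** *Under Assumption 2.1, $(\lambda\otimes\lambda)\{p_n=0\}\le\beta(X_0,X_n)$.*

*Proof.* We have $\mathbf P(X_n\in\cdot\,|X_0=x)\ll P_0^n(x,\cdot)$. By (2.2), the latter measure does not charge $\{x':(x,x')\in H_n,\ p_n(x,x')=0\}$. This set has $\lambda$-measure $\lambda\{p_n(x,\cdot)=0\}$, which is therefore at most $\|\mathbf P(X_n\in\cdot\,|X_0=x)-\lambda\|$. Integrate over $x$. ∎

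The initial laws allowed in [TvH12, Theorem 2.10] are admissible.

**Lemma 2.12.** *Suppose that Assumption 2.1 holds and $\beta(X_0,X_n)\to0$. If $\mu^Y\ll\pi^Y$, then $s_n(\mu)\le\mathbf E^\mu\|\mathbf P^\mu(X_n\in\cdot\,|Y_0)-\lambda\|$.*

*Proof.* Under these hypotheses $\pi\sim\lambda\otimes\pi^Y$ [TvH12, Proposition 3.3], and invariance gives $\pi^YQ\sim\pi^Y$. Given $Y_0=w$, the $\mathbf P^\mu$-law of $Z_n$ is equivalent to $\mu_wP_0^n\otimes Q^n(w,\cdot)$. Discard the event that $X_n$ lies in a $\lambda$-null set carrying the singular part of $\mu_wP_0^n$. This event has conditional probability at most $\|\mathbf P^\mu(X_n\in\cdot\,|Y_0=w)-\lambda\|$. After integration over $w$, the remaining measure is absolutely continuous with respect to $\lambda\otimes\pi^YQ^n\sim\pi$. ∎

Thus Theorems 2.5, 2.6, 2.8 and 2.9 contain [TvH12, Theorems 2.9, 2.10 and 2.12], and either ergodicity assumption of those theorems can be deleted.

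Assumption 2.2 can hold when both fail. Let $Y$ be a stationary rotation of $\mathbb R/\mathbb Z$, and let $X_n$ be $\cos(2\pi Y_n)$ plus independent Gaussian noise. Assumptions 2.1 and 2.2 hold, while $\beta(Z_0,X_n)=\beta(X_0,Z_n)=\beta(X_0,Y_0)>0$ for all $n\ge1$.

#### 2.5.2. Hidden Markov models

Let $P(x,w,dx',dw')=P_0(x,dx')G(x',dw')$. For initial laws of the form $\mu(dx,dw)=\mu_0(dx)G(x,dw)$ and $n\ge1$,
$$\beta_n=\int\|P_0^n(x,\cdot)-\lambda\|\,\lambda(dx),\qquad\|\mu P^n-\pi\|=\|\mu_0P_0^n-\lambda\|.$$

**Corollary 2.13.** *Suppose that $\|P_0^n(x,\cdot)-\lambda\|\le V(x)r^n$ for all $x$ and $n$, with $r<1$ and $\lambda(V)<\infty$. Suppose that all the measures $G(x,\cdot)$ are equivalent to one probability $\varphi$. Then there is $c>0$ such that, whenever $\mu_0(V)+\nu_0(V)<\infty$,*
$$\limsup_{n\to\infty}\frac1n\log\|\Pi_n^\mu-\Pi_n^\nu\|\le-c,\qquad\mathbf P^\mu\text{-a.s.}$$

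*Proof.* Assumption 2.1 holds with $Q(w,\cdot)=\varphi$, and $\mu^Y\sim\varphi\sim\nu^Y$. Apply Lemma 2.11 and Theorems 2.6 and 2.8. ∎

If the signal has a positive transition density, the observations may be arbitrary, and in particular noiseless.

**Lemma 2.14.** *If $P_0(x,dx')=p(x,x')\lambda(dx')$ with $p>0$, then the filter is stable for every kernel $G$.*

*Proof.* The law of $Z_{0,2}$ has density $p(x_0,x_1)p(x_1,x_2)$ with respect to $\pi^{\otimes3}$. Hence $\rho_y^2(dx,dx')$ is proportional to
$$\pi_{y_0}(dx)\,\pi_{y_2}(dx')\int p(x,v)p(v,x')\,\pi_{y_1}(dv).$$
By Lemma A.1(2), it dominates a product measure equivalent to itself. So there is a cut with $q>0$ a.s., and Theorem 2.5 applies. ∎

#### 2.5.3. Countably many hidden states

**Lemma 2.15.** *Let $E$ be countable. Assumption 2.4 holds if and only if there are $m\ge1$ and finite sets $A,B\subset E$ such that, for $y$ in a set of positive probability, $\rho^m_y$ charges every point of $A\times B$ and $\rho^m_y(A\times B)>1/2$.*

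*Proof.* For such $y$, the measure $\rho^m_y$ dominates a positive multiple of counting measure on $A\times B$, which gives the required cut. Conversely, the points charged by a product measure form a rectangle. If its $\rho^m_y$-mass exceeds $1/2$, so does that of a finite subrectangle. There are only countably many finite rectangles, so one of them works with positive probability. ∎

Assumption 2.4 is thus a relaxation of Kaijser's subrectangularity condition [Kai75], in which the rectangle must carry all the mass. Other sufficient conditions are given in [KR06, Kai13]. For finite or countable $E$, Chigansky and van Handel [CvH10] found different necessary and sufficient conditions, under restrictions on the observations.

## 3. Cuts

We first construct cuts from weak dependence, and then show that cuts force weak dependence.

### 3.1. Construction of cuts

**Lemma 3.1.** *Let $U$ and $W$ be conditionally independent given $V$. The law of $(U,W)$ dominates a product measure of mass at least $1-2\beta(U,V)-2\beta(V,W)$.*

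*Proof.* Let $\mu_1,\mu_2,\mu_3$ be the laws of $U,V,W$. Define $f$ and $h$, with values in $[0,1]$, by
$$f(\cdot,v)\mu_1=\mathbf P(U\in\cdot\,|V=v)\wedge\mu_1,\qquad h(v,\cdot)\mu_3=\mathbf P(W\in\cdot\,|V=v)\wedge\mu_3.$$
Then $(\mu_1\otimes\mu_2)(f)=1-\beta(U,V)$ and $(\mu_2\otimes\mu_3)(h)=1-\beta(V,W)$. The law of $(U,W)$ dominates $\mu_1(du)\mu_3(dw)\int f(u,v)h(v,w)\mu_2(dv)$. By Lemma A.1(1), it therefore dominates
$$\big(2\mu_2(f(u,\cdot))-1\big)_+\,\mu_1(du)\ \otimes\ \big(2\mu_2(h(\cdot,w))-1\big)_+\,\mu_3(dw).$$
The two factors have masses $s,t\in[0,1]$ with $s\ge1-2\beta(U,V)$ and $t\ge1-2\beta(V,W)$. Finally, $st\ge s+t-1$. ∎

**Lemma 3.2.** *For every $m\ge1$, there is a cut of length $2m$ with $\mathbf Eq\ge1-8b_m$.*

*Proof.* By the Markov property,
$$\mathbf P(X_0\in\cdot\,|X_m,Y_{0,2m})=\mathbf P(X_0\in\cdot\,|X_m,Y_{0,m}).$$
This measure is at mean distance $b_m$ from $\mathbf P(X_0\in\cdot\,|Y_{0,m})$. By Jensen's inequality, $\mathbf P(X_0\in\cdot\,|Y_{0,2m})$ is at mean distance at most $b_m$ from $\mathbf P(X_0\in\cdot\,|Y_{0,m})$. Thus $\beta(X_0,X_m|Y_{0,2m})\le2b_m$. The same argument in the other time direction gives $\beta(X_m,X_{2m}|Y_{0,2m})\le2b_m$.

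By Lemma A.2, $X_0$ and $X_{2m}$ are conditionally independent given $(X_m,Y_{0,2m})$. Apply Lemma 3.1 under the conditional law given $Y_{0,2m}=y$. The resulting product measure is measurable in $y$, and its mean mass is at least $1-8b_m$. ∎

### 3.2. Switching at a common cut

Given a cut $q$ of length $m$, a measurable set $O\subset F^{m+1}$ and $\delta>0$, define the *score*
$$\phi=\mathbf 1_O(Y_{0,m})\,\big(2\cdot\mathbf 1_{\{q\ge\delta\}}-1\big).\tag{3.1}$$
The following inequality is the central step of the paper. Its right-hand side involves no conditioning.

**Proposition 3.3.** *Let $t_1,\dots,t_n\in[0,N-m]$ be integers with $t_{k+1}\ge t_k+m$. For every $\gamma>0$,*
$$b_N^*\le2\,\mathbf P\Big(\sum_{k=1}^n\phi\circ\Theta^{t_k}<\gamma n\Big)+e^{-\delta^2\gamma n}.$$

*Proof.* We may assume $\mathbf Eq>0$, as otherwise $\phi\le0$ a.s. and the bound is trivial. Fix an interval $I\supset[0,N]$, and write $q_k=q\circ\Theta^{t_k}$ and $\phi_k=\phi\circ\Theta^{t_k}$. Enlarge the probability space by independent uniform variables $\vartheta_1,\dots,\vartheta_n$ on $[0,1]$, independent of $Z$. Put
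$$\xi_k=\mathbf 1_{\{\vartheta_k<q_k\}},\qquad L_k=(Z_{]-\infty,t_k]},\vartheta_1,\dots,\vartheta_{k-1}),\qquad R_k=Z_{[t_k+m,\infty[}.$$
Then $\xi_1,\dots,\xi_{k-1}$ and $A=X_{]-\infty,0]}$ are functions of $L_k$, while $B=X_{[N,\infty[}$ is a function of $R_k$.

*Step 1: independence across a cut.* By the Markov property, the conditional law of $(L_k,R_k)$ given $(Z_{t_k,t_k+m},\xi_k)$ is a product. Its first factor depends only on $Z_{t_k}$, and its second only on $Z_{t_k+m}$.

Under $\mathbf P(\cdot\,|\xi_k=1)$, the conditional law of $(X_{t_k},X_{t_k+m})$ given $Y_{t_k,t_k+m}=y$ is the normalization of $q(\cdot,\cdot,y)\rho_y^m$, which is also a product. Hence, under $\mathbf P(\cdot\,|\xi_k=1)$, the variables $L_k$ and $R_k$ are conditionally independent given $Y_{t_k,t_k+m}$. Every other coordinate of $Y_I$ is a function of $L_k$ or of $R_k$. By Lemma A.2, they remain conditionally independent given $Y_I$.

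Let $\mathbf P_y$ be the conditional law given $Y_I=y$ on the enlarged space. We have shown that, for almost every $y$ and every $k$ with $\mathbf P_y(\xi_k=1)>0$, the variables $L_k$ and $R_k$ are independent under $\mathbf P_y(\cdot\,|\xi_k=1)$.

*Step 2: switching.* Work under $\mathbf P_y\otimes\mathbf P_y$, and mark the second copy by a prime. Let $\tau$ be the first $k$ with $\xi_k=\xi'_k=1$, with $\tau=\infty$ if there is none.

Conditionally on $\xi_k=\xi_k'=1$, the variables $L_k,L_k',R_k,R_k'$ are independent, and $R_k,R_k'$ have the same law. The event $\{\tau\ge k\}$ is determined by $(L_k,L_k')$. Therefore $(A,B)$ and $(A,B')$ have the same law on $\{\tau=k\}$.

The law of $(A,B')$ is the product of the marginals of $(A,B)$. Summing over $k$ and integrating over $y$, we get
$$\beta(A,B\,|\,Y_I)\le\bar{\mathbf P}(\tau=\infty)=\bar{\mathbf E}\prod_{k=1}^n(1-q_kq_k'),\tag{3.2}$$
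where $\bar{\mathbf P}=\int\mathbf P_y\otimes\mathbf P_y\ \mathbf P(Y_I\in dy)$.

*Step 3: counting.* The two copies share $Y_I$. So either $\phi_k=\phi_k'=0$, or both belong to $\{-1,1\}$. It follows that $\phi_k+\phi_k'>0$ only if $q_k\ge\delta$ and $q_k'\ge\delta$. In all cases,
$$q_kq_k'\ge\delta^2(\phi_k+\phi_k')/2.$$
The product in (3.2) is thus at most $e^{-\delta^2\gamma n}$ unless $\sum\phi_k<\gamma n$ or $\sum\phi_k'<\gamma n$. Each copy has law $\mathbf P$ under $\bar{\mathbf P}$. Taking the supremum over $I$ finishes the proof. ∎

## 4. Proof of Theorem 2.5

### 4.1. The equivalences

The implications (2)⇒(1)⇒(4) are trivial. Since $\mathbf P(q>0)\ge\mathbf Eq$, Lemma 3.2 gives (1)⇒(3) and (4)⇒(5).

*(3)⇒(2).* Given $\varepsilon>0$, choose a cut of some length $m$ and $\delta>0$ with $\mathbf P(q<\delta)<\varepsilon$. Take $O=F^{m+1}$ in (3.1), so that $1-\phi\ge0$ and $\mathbf E(1-\phi)<2\varepsilon$. Markov's inequality gives
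$$\mathbf P\Big(\sum_{k=1}^n\phi\circ\Theta^{km}<n/2\Big)\le4\varepsilon.$$
Proposition 3.3 yields $\lim_Nb_N^*\le8\varepsilon$, and $\varepsilon$ was arbitrary.

*(5)⇒(2), for ergodic $\mathbf P$.* Let $O$ be the set on which $\mathbf P(q>0\,|\,Y_{0,m})>1/2$. By monotone convergence, the score (3.1) satisfies
$$\mathbf E\phi>0\quad\text{for all sufficiently small }\delta>0.\tag{4.1}$$
Fix such a $\delta$. By the ergodic theorem, $A_n=n^{-1}\sum_{k=0}^{n-1}\phi\circ\Theta^{km}$ converges in $L^1$ to a function $\bar\phi$ with $\bar\phi\circ\Theta^m=\bar\phi$.

As $\Theta^m$ need not be ergodic, we use every residue class modulo $m$. The $nm$ times
$$j(nm+1)+km,\qquad0\le j<m,\quad0\le k<n,$$
are at least $m$ apart. The average of $\phi\circ\Theta^t$ over these times is $m^{-1}\sum_jA_n\circ\Theta^{jnm+j}$. Its $L^1$-distance from $m^{-1}\sum_j\bar\phi\circ\Theta^j$ is at most $\mathbf E|A_n-\bar\phi|$. The function $m^{-1}\sum_j\bar\phi\circ\Theta^j$ is $\Theta$-invariant, so it equals $\mathbf E\phi$ a.s. Proposition 3.3 with $\gamma=\mathbf E\phi/2$ now gives $b_N^*\to0$.

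### 4.2. Exchange of intersection and supremum

Let $\mathcal T$ be the first intersection in (2.3). Let $k\ge0$, and let $f$ be a $[0,1]$-valued function of $X_{]-\infty,k]}$. By stationarity, for $n>k$,
$$\mathbf E\big|\mathbf E(f\,|\,\mathcal F^Y_+\vee\mathcal F^X_{[n,\infty[})-\mathbf E(f\,|\,\mathcal F^Y_+)\big|\le b^*_{n-k}.$$
If the filter is stable, reverse martingale convergence gives $\mathbf E(f|\mathcal T)=\mathbf E(f|\mathcal F^Y_+)$. This identity persists when $f$ is multiplied by a bounded $\mathcal F^Y_+$-measurable function. By the monotone class theorem, it holds for all bounded $\mathcal F^X_{\mathbb Z}\vee\mathcal F^Y_+$-measurable functions. Applying it to indicators of sets in $\mathcal T$ proves the first identity. The second follows in the same way, with past and future interchanged. ∎

## 5. Proof of Theorem 2.6

Assumptions 2.1 and 2.2 hold throughout this section. Nondegeneracy implies that, for every $\mu$,
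$$\mathbf P^\mu(Z_{0,n}\in\cdot)\ \sim\ \mu^Y(dy_0)\,\mu_{y_0}(dx_0)\prod_{i=0}^{n-1}P_0(x_i,dx_{i+1})Q(y_i,dy_{i+1}).\tag{5.1}$$
Taking $\mu=\pi$ and the marginal of $X_1$ shows that $\lambda P_0\sim\lambda$.

### 5.1. Absolutely continuous transitions

**Lemma 5.1.** *The events $A_n=\{(X_0,X_n)\in H_n\}$ satisfy $\mathbf P(A_n)\to1$.*

*Proof.* Let $j\ge0$ and $j+m\le n$. By (5.1) and (2.2), the law of $X_n$ under $\mathbf P^z$, restricted to the event $\Theta^{-j}A_m$, is absolutely continuous with respect to $\lambda P_0^{n-j-m}\sim\lambda$. The sections of $H_n$ have full $\lambda$-measure, so $\Theta^{-j}A_m\subset A_n$ a.s. Consequently,
$$\liminf_n\mathbf P(A_n)\ge\mathbf P(\Omega_m),\qquad\text{where }\Omega_m=\limsup_{j\to\infty}\Theta^{-j}A_m.$$

The event $\Omega_m$ is shift invariant, so $\mathbf P^{Z_j}(\Omega_m)\to\mathbf 1_{\Omega_m}$ a.s. by martingale convergence. By stationarity, $\mathbf P^{Z_0}(\Omega_m)\in\{0,1\}$ a.s. Poincaré's recurrence theorem gives $A_m\subset\Omega_m$ a.s. Thus $\mathbf P^z(\Omega_m)=1$ for $\pi$-almost every $z$ with $\mathbf P^z(A_m)>0$.

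By (5.1), $\mathbf P^{(x,w)}(A_m)>0$ whenever $\lambda\{p_m(x,\cdot)>0\}>0$. Hence $\mathbf P(\Omega_m)\ge(\lambda\otimes\lambda)\{p_m>0\}$, which tends to one. ∎

### 5.2. Construction of a cut

We verify condition (3) of Theorem 2.5. For $y\in F^{m+1}$, let $g_m(x,x',y)\in\,]0,\infty]$ be the expectation of $\prod_{i<m}g(x_i,y_i,x_{i+1},y_{i+1})$ for a $P_0$-chain $(x_i)$ started at $x$ and conditioned on $x_m=x'$.

Split $y\in F^{2m+1}$ into $y'=y_{0,m}$ and $y''=y_{m,2m}$. The Bayes formula gives, for almost every $y$,
$$\rho^{2m}_y(dx,dx')=\frac{\pi_{y_0}(dx)}{N(y)}\int_{v\in E}g_m(x,v,y')\,g_m(v,x',y'')\,P_0^m(x,dv)P_0^m(v,dx'),\tag{5.2}$$
with a normalizing constant $0<N(y)<\infty$.

Bound each factor $P_0^m$ below by its absolutely continuous part. Then apply Lemma A.1(2), with the measure $\lambda$, to
$$f(x,v)=g_m(x,v,y')p_m(x,v),\qquad h(v,x')=g_m(v,x',y'')p_m(v,x'),$$
where $\infty\cdot0=0$. We obtain a measurable family of product measures
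$$\sigma_y(dx,dx')=N(y)^{-1}a_y(x)\,c_y(x')\,\pi_{y_0}(dx)\lambda(dx')\le\rho_y^{2m}(dx,dx'),$$
such that $a_y>0$ on $C_m$ and $c_y>0$ on $D_m$, where
$$C_m=\{x:\lambda\{p_m(x,\cdot)>0\}>2/3\},\qquad D_m=\{x':\lambda\{p_m(\cdot,x')>0\}>2/3\}.$$

By (5.2) and (2.2), the restriction of $\rho_y^{2m}$ to $H_{2m}$ is absolutely continuous with respect to $\pi_{y_0}\otimes\lambda$. So $\rho_y^{2m}\ll\sigma_y$ on $(C_m\times D_m)\cap H_{2m}$. By Markov's inequality, the cut defined by $\sigma_y$ satisfies
$$\mathbf P(q=0)\le\lambda(C_m^c)+\lambda(D_m^c)+\mathbf P(A_{2m}^c)\le6\,(\lambda\otimes\lambda)\{p_m=0\}+\mathbf P(A_{2m}^c).$$
This tends to zero by Assumption 2.2 and Lemma 5.1. ∎

## 6. Proof of Theorem 2.7

In view of Proposition 3.3, we need a deviation estimate for the stationary chain. For particular rates, estimates of this kind are classical; see [MT09, MPR11, Rio17]. We give a regeneration argument that covers all rate functions at once. Fix $C_0\ge1$ with $\beta_n\le C_0e^{-\psi(n)}$ for all $n$.

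**Proposition 6.1.** *Let $m\ge1$, and let $f$ be a function of $Z_{0,m}$ with $|f|\le1$ and $\mathbf Ef<0$. For every $0<\varepsilon<1$ there are integers $\ell\ge m$ and $L\ge1$ such that the sums $S_n=\sum_{k=1}^nf\circ\Theta^{k\ell}$ satisfy*
$$\mathbf P(S_{Ln}\ge2\varepsilon Ln)=O(e^{-\psi(n)}).$$

### 6.1. Regeneration

By Lemma 3.1, the law of $(Z_0,Z_{2s})$ dominates a product measure of mass $u\ge1-4\beta_s$. Let $v\in[0,1]$ be the density of this product measure with respect to that law. Fix $s\ge1$ so large that $u\ge1/2$ and
$$\kappa:=\sqrt{2C_0(1-u)}\le\tfrac14e^{-\psi(1)/4}.\tag{6.1}$$

Put $\ell=m+2s$. Using i.i.d. uniform variables $(\vartheta_k)_{k\in\mathbb Z}$ independent of $Z$, define
$$f_k=f\circ\Theta^{k\ell},\qquad\eta_k=\mathbf 1\{\vartheta_k<v(Z_{k\ell+m},Z_{(k+1)\ell})\}.$$
The sequence $(f_k,\eta_k)$ is stationary, and $\mathbf P(\eta_k=1)=u$. Given $\eta_k=1$, the states $Z_{k\ell+m}$ and $Z_{(k+1)\ell}$ are independent. By the Markov property, so are $(f_j,\eta_j)_{j\le k}$ and $(f_j,\eta_j)_{j>k}$. The indices $k$ with $\eta_k=1$ are therefore regeneration times.

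Write $T=\inf\{k\ge1:\eta_k=1\}$ and $\mathbf P^\circ=\mathbf P(\cdot\,|\eta_0=1)$.

**Lemma 6.2.** *We have $\mathbf Ee^{\psi(T)/4}<\infty$.*

*Proof.* For $j\ge1$, let $u_j=\mathbf P^\circ(\eta_j=1)$. The coordinates of $Z$ that enter $\eta_0$ and $\eta_j$ are separated by $(j-1)\ell+m\ge j$ steps. Hence
$$u_j-u\le\min(1-u,\ \beta_j/u)\le\sqrt{2(1-u)\beta_j}\le\kappa e^{-\psi(j)/2}.$$
Decomposing the event $\{\eta_n=0\}$ according to the value of $T$ gives
$$1-u=\mathbf P(T>n)+\sum_{k=1}^{n-1}\mathbf P(T=k)(1-u_{n-k}),$$
which rearranges to
$$\mathbf P(T>n)=(1-u)\mathbf P(T\ge n)+\sum_{k=1}^{n-1}\mathbf P(T=k)(u_{n-k}-u).$$

Let $W$ be an integer-valued variable, independent of $T$, with $\mathbf P(W\ge j)=e^{-\psi(j)/2}$ for $j\ge0$. Since $1-u\le\kappa$, we obtain
$$\mathbf P(T>n)\le\kappa\,\mathbf P(T+W+1>n),\qquad n\ge1.$$
Also $\mathbf P(e^{\psi(W)/4}>t)\le t^{-2}$ for $t\ge1$, so $\mathbf Ee^{\psi(W)/4}\le2$.

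For $M\ge1$, the function $r=\min(e^{\psi/4},M)$, with $r(\infty)=M$, is nondecreasing and submultiplicative. Therefore
$$\begin{aligned}\mathbf Er(T)&=r(1)+\sum_{n\ge1}\big(r(n+1)-r(n)\big)\mathbf P(T>n)\\&\le r(1)+\kappa\,\mathbf Er(T+W+1)\le r(1)+2\kappa\,r(1)\,\mathbf Er(T).\end{aligned}$$
By (6.1), $\mathbf Er(T)\le2e^{\psi(1)/4}$. Let $M\to\infty$. ∎

In particular, $T<\infty$ a.s. We will use the standard cycle identities
$$\mathbf P(T=k)=u\,\mathbf P^\circ(T\ge k),\qquad u\,\mathbf E^\circ S_T=\mathbf Ef.\tag{6.2}$$
By stationarity, both sides of the first equal $\mathbf P(T\ge k)-\mathbf P(T>k)$. For the second, write $u\,\mathbf E^\circ S_T=\sum_{k\ge1}\mathbf E(f_k;\ \eta_0=1,\ T\ge k)$ and shift the $k$th term by $-k$. The shifted events partition the space according to the last regeneration before time $0$.

### 6.2. Proof of Proposition 6.1

*Step 1: a bound with a small exponent.* By Lemma 6.2 and dominated convergence, we can fix $0<\theta\le1/4$ with $\mathbf E(e^{\theta\psi(T)}-1)<-\mathbf Ef$. Given $n$, put $\alpha=\theta\psi(n)/n$. Concavity gives $\alpha k\le\theta\psi(k)$ for $k\le n$. Since $|S_T|\le T$, on the event $\{T\le n\}$ we have
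$$e^{\alpha S_T}-1-\alpha S_T\le e^{\alpha T}-1-\alpha T\le\alpha\sum_{k=1}^T\big(e^{\theta\psi(k)}-1\big).$$
By (6.2),
$$\mathbf E^\circ(e^{\alpha S_T};\,T\le n)\le1+\alpha\Big\{\mathbf E^\circ(S_T;\,T\le n)+u^{-1}\mathbf E\big(e^{\theta\psi(T)}-1\big)\Big\}.$$
The expression in braces has a negative limit, so the left-hand side is at most $1$ for large $n$.

Let $T_i$ and $D_i$ be the length and the $f$-sum of the $i$th regeneration cycle after time $T$. The pairs $(T_i,D_i)$ are i.i.d., with the law of $(T,S_T)$ under $\mathbf P^\circ$. For large $n$,
$$M_j=\prod_{i=1}^je^{\alpha D_i}\mathbf 1_{\{T_i\le n\}}$$
is therefore a nonnegative supermartingale with $M_0=1$.

Outside an event of probability at most $2\mathbf P(T>\varepsilon n/3)$, there is a regeneration among the first $\lfloor\varepsilon n/3\rfloor$ indices of $[1,n]$, and one among the last $\lfloor\varepsilon n/3\rfloor$. If in addition $S_n\ge\varepsilon n$, then the complete cycles in $[1,n]$ contribute at least $\varepsilon n/3$ to $S_n$. They all have length at most $n$, so $\sup_jM_j\ge e^{\alpha\varepsilon n/3}$.

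The maximal inequality for supermartingales, Lemma 6.2 and the bound $\psi(\varepsilon n/3)\ge\varepsilon\psi(n)/3$ now give
$$\mathbf P(S_n\ge\varepsilon n)\le2\mathbf P(T>\varepsilon n/3)+e^{-\alpha\varepsilon n/3}=O(e^{-\theta\varepsilon\psi(n)/3}).\tag{6.3}$$

*Step 2: recovering the exponent.* Choose integers $d\ge3/(\theta\varepsilon)$ and $L\ge2d/\varepsilon$. Divide $[1,Ln]$ into $L$ blocks of $n$ indices, and call a block bad if its $f$-sum is at least $\varepsilon n$. Every block sum is at most $n$. So if $S_{Ln}\ge2\varepsilon Ln$, at least $\varepsilon L\ge2d$ blocks are bad, and some $d$ of them are pairwise nonadjacent.

Nonadjacent blocks depend on stretches of $Z$ separated by at least $n$ steps. Applying the covariance bound $d-1$ times and summing over the choice of blocks, we get
$$\mathbf P(S_{Ln}\ge2\varepsilon Ln)\le2^L\big\{\mathbf P(S_n\ge\varepsilon n)^d+d\beta_n\big\}.$$
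By (6.3), this is $O(e^{-\psi(n)})$. ∎

### 6.3. Completion of the proof

Since $\beta_n\to0$, the measure $\mathbf P$ is ergodic. If Assumption 2.1 holds, Lemma 2.11 and Theorem 2.6 show that the filter is stable, and then Assumption 2.4 holds by Theorem 2.5. So in both cases (4.1) provides a score $\phi$ with $\mathbf E\phi>0$.

Put $\gamma=\mathbf E\phi/3$, $f=\gamma-\phi/2$ and $\varepsilon=\gamma/4$. Then $|f|\le1$ and $\mathbf Ef<0$. Take $\ell$ and $L$ from Proposition 6.1. The inequality $\sum_{k=1}^{Ln}\phi\circ\Theta^{k\ell}<\gamma Ln$ implies $S_{Ln}\ge2\varepsilon Ln$. Proposition 3.3, with the times $t_k=k\ell$ for $1\le k\le Ln$, gives
$$b^*_{2L\ell n}\le O(e^{-\psi(n)})+e^{-\delta^2\gamma Ln}.$$
As $\psi(t)\le\psi(1)(1+t)$, the right-hand side is $O(e^{-\psi(c'n)})$ for some $c'>0$. The theorem follows because $b_n^*$ is nonincreasing. ∎

## 7. Proofs of Theorems 2.8 and 2.9

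### 7.1. Approximation by a finite window

Choose a kernel $K_n$ such that $K_n(X_0,Y_{0,n})=\mathbf P^z(X_n\in\cdot\,|Y_{0,n})$, $\mathbf P^z$-a.s., for every $z$. Put
$$h_n(z)=\mathbf E^z\|K_n(X_0,Y_{0,n})-\Pi_n^\pi\|.$$
Then $0\le h_n\le1$ and $\pi(h_n)=b_n$.

**Lemma 7.1.** *For every $\mu$ and $0\le k<n$,*
$$\mathbf E^\mu\|\Pi_n^\mu-\Pi^\pi_{n-k}\circ\Theta^k\|\le\mu P^k(h_{n-k})\le b_{n-k}+\|\mu P^k-\pi\|.$$

*Proof.* By the Markov property, $\Pi_n^\mu=\mathbf E^\mu(K_{n-k}(X_k,Y_{k,n})\,|\,Y_{0,n})$. Jensen's inequality gives the first bound, and the second is immediate. ∎

We next turn this into a maximal inequality. The use of the Markov property below follows [BCL04] and [TvH12, Proposition 5.3].

Toss a fair coin $J\in\{0,1\}$, and start the chain from $\mu$ if $J=1$ and from $\nu$ if $J=0$. Call the resulting law $\mathbf R$, and put
$$a_n=\mathbf R(J=1\,|\,Y_{0,n}),\qquad e_N=\min_{0\le k<N}(\mu+\nu)P^k(h_{N-k}).$$

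**Lemma 7.2.** *We have $\mathbf E_{\mathbf R}[2a_N(1-a_N)\Delta_N]\le e_N$. Moreover, for $t>0$,*
$$\mathbf R\Big(\sup_{n\ge N}a_n(1-a_n)\Delta_n>t\Big)\le e_N/t.$$

*Proof.* Let $\Xi=\Pi^\pi_{N-k}\circ\Theta^k$. On $\mathcal F^Y_{[0,N]}$, the densities of $\mathbf P^\mu$ and $\mathbf P^\nu$ with respect to $\mathbf R$ are $2a_N$ and $2(1-a_N)$. Hence
$$\mathbf E_{\mathbf R}[2a_N(1-a_N)\Delta_N]\le\mathbf E^\mu\|\Pi_N^\mu-\Xi\|+\mathbf E^\nu\|\Pi_N^\nu-\Xi\|,$$
and Lemma 7.1 proves the first claim.

Let $r_n=\mathbf R(J=1\,|\,X_n,Y_{0,n})$. As a function of $X_n$, this is the density of $a_n\Pi_n^\mu$ with respect to $a_n\Pi_n^\mu+(1-a_n)\Pi_n^\nu$. Thus
$$\mathbf E_{\mathbf R}\big(|r_n-a_n|\ \big|\ Y_{0,n}\big)=2a_n(1-a_n)\Delta_n.\tag{7.1}$$
By the Markov property, $r_N=\mathbf R(J=1\,|\,Y_{0,N},Z_{[N,\infty[})$. For $n\ge N$, it follows that $r_n=\mathbf E_{\mathbf R}(r_N|X_n,Y_{0,n})$ and $a_n=\mathbf E_{\mathbf R}(r_N|Y_{0,n})$. Comparing both with $a_N$ and using Jensen's inequality in (7.1), we find
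$$a_n(1-a_n)\Delta_n\le\mathbf E_{\mathbf R}\big(|r_N-a_N|\ \big|\ Y_{0,n}\big).$$
The right-hand side is a martingale in $n$. By (7.1) and the first claim, its mean is at most $e_N$. Apply Doob's inequality. ∎

### 7.2. Absolute continuity of the observations

The next lemma adapts the argument of [TvH12, Proposition 3.5] to our weaker assumptions.

**Lemma 7.3.** *Suppose that Assumptions 2.1 and 2.2 hold. If $\mu,\nu$ are admissible and $\mu^Y\ll\nu^Y$, then (2.4) holds.*

*Proof.* Let $U_k(w)$ be the set on which the density of the $\lambda$-absolutely continuous part of $\nu_wP_0^k$ is positive. If $\lambda(U_k(w))=0$, then $\nu_wP_0^k\perp\lambda$. In that case, for $j<k$, the event $\{(X_j,X_k)\in H_{k-j}\}$ has $\mathbf P^\nu$-probability zero given $Y_0=w$, by (5.1) and (2.2). Lemma 5.1 and (2.1) therefore give, for every $j$,
$$\limsup_k\nu^Y\{\lambda(U_k)=0\}\le\limsup_k\mathbf P^\nu\big((X_j,X_k)\notin H_{k-j}\big)\le s_j(\nu).$$
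So $\nu^Y\{\lambda(U_k)=0\}\to0$, and the same holds for $\mu^Y$.

Given $\varepsilon>0$, choose $k$ and then $\eta>0$ such that $s_k(\mu)<\varepsilon$ and $\mu^Y\{\lambda(U_k)\le\eta\}<\varepsilon$. Put
$$B_m=\{x':\lambda\{p_m(\cdot,x')=0\}\le\eta\}.$$
Assumption 2.2 gives $\lambda(B_m)\to1$. If $\lambda(U_k(w))>\eta$, then $\int_{U_k(w)}p_m(x,x')\lambda(dx)>0$ for all $x'\in B_m$, and hence
$$\lambda|_{B_m}\ll\nu_wP_0^{k+m}.\tag{7.2}$$
By Lemma 5.1 and (2.1), we can fix $m$ so large that, with $n=k+m$, the event
$$\Omega'=\{\lambda(U_k(Y_0))>\eta,\ X_n\in B_m,\ (X_k,X_n)\in H_m\}$$
has $\mathbf P^\mu(\Omega')>1-2\varepsilon$.

By (5.1) and (2.2), the law of $(Y_{0,n},X_n)$ under $\mathbf P^\mu(\cdot\cap\Omega')$ is absolutely continuous with respect to
$$\mathbf 1\{\lambda(U_k(y_0))>\eta\}\,\mu^Y(dy_0)\prod_{i<n}Q(y_i,dy_{i+1})\ \lambda|_{B_m}(dx).$$
By (7.2) and (5.1), this measure is in turn absolutely continuous with respect to the law of $(Y_{0,n},X_n)$ under $\mathbf P^\nu$.

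For $A\in\mathcal F^Y_+$, the conditional probability of $A$ given $Z_{0,n}$ is a function of $(Y_{0,n},X_n)$ that does not depend on the initial law. So $\mathbf P^\nu(A)=0$ implies $\mathbf P^\mu(A\cap\Omega')=0$, and thus $\mathbf P^\mu(A)\le2\varepsilon$. As $\varepsilon$ was arbitrary, (2.4) follows. ∎

### 7.3. Stability of the filter

*Proof of Theorem 2.8.* Condition (2.4) is clear if $\mu\ll\nu$, and the other stated case is Lemma 7.3.

The martingale $a_n$ converges to $a_\infty=\mathbf R(J=1|\mathcal F_+^Y)$. For $n\le\infty$, the event $\{a_n=0\}$ is $\mathbf P^\mu$-null. The event $\{a_n=1\}$ is $\mathbf P^\nu$-null, and hence $\mathbf P^\mu$-null by (2.4). Therefore
$$\inf_na_n(1-a_n)>0,\qquad\mathbf P^\mu\text{-a.s.}\tag{7.3}$$

Stability and (2.1) give $\limsup_Ne_N\le s_k(\mu)+s_k(\nu)$ for every $k$, so $e_N\to0$. Since $\mathbf P^\mu\le2\mathbf R$, Lemma 7.2 and (7.3) show that $\Delta_n\to0$, $\mathbf P^\mu$-a.s.

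Under the rate hypothesis, Theorems 2.5 and 2.7 apply. Lemma 7.1 with $k=\lfloor N/2\rfloor$ then gives $e_N=O(e^{-\psi(2cN)})$, for some $c>0$ that does not depend on $\mu$ or $\nu$. Claim (1) follows from Lemma 7.2 and (7.3).

For claim (2), apply Lemma 7.2 with $N=2^j$ and $t=j^2e^{-\psi(c2^{j+1})}$. The resulting probabilities are summable. By the Borel–Cantelli lemma, almost surely for all large $j$,
$$a_n(1-a_n)\Delta_n\le j^2e^{-\psi(cn)}\qquad\text{for }2^j\le n<2^{j+1}.$$
Now use (7.3).

Finally, if $\mu\le M\nu$, then $1-a_n\ge1/(1+M)$. Hence $\mathbf E^\mu\Delta_n=\mathbf E_{\mathbf R}[2a_n\Delta_n]\le(1+M)e_n$, which proves claim (3). ∎

### 7.4. Convergence to the invariant measure

*Proof of Theorem 2.9.* We have
$$\mathsf m\Gamma^n(\Phi)=\int\mathbf E^{\sigma\otimes\delta_w}\Phi(\Pi_n^{\sigma\otimes\delta_w},Y_n)\,\mathsf m(d\sigma,dw).$$
Apply the first bound of Lemma 7.1 to each $\sigma\otimes\delta_w$ and integrate. This shows that $\mathsf m\Gamma^n(\Phi)$ is within $\mu P^k(h_{n-k})$ of $\mathbf E^\mu\Phi(\Pi^\pi_{n-k}\circ\Theta^k,Y_n)$. Replacing $\mu$ by $\pi$ in the last expectation changes it by at most $\|\mu P^k-\pi\|$. Thus
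$$\big|\mathsf m\Gamma^n(\Phi)-\mathbf E\Phi(\Pi_{n-k}^\pi,Y_{n-k})\big|\le b_{n-k}+2\|\mu P^k-\pi\|.$$
Apply this also to an invariant probability $\mathsf m_*$ with barycenter $\pi$. The triangle inequality gives the stated bound.

By Theorem 2.6, $b_n\to0$. So any two invariant probabilities with barycenter $\pi$ agree on all the functions $\Phi$ in the statement. The constant multiples of these functions include all products $\mathbf 1_B(w)\sigma(A_1)\cdots\sigma(A_j)$. Such products form a multiplicative class that generates the Borel $\sigma$-field, so the two measures coincide. ∎

## Appendix A. Auxiliary results

**Lemma A.1.** *Let $\omega$ be a probability measure, let $f(u,v)$ and $h(v,w)$ be measurable with values in $[0,\infty]$, and put $k(u,w)=\int f(u,v)h(v,w)\,\omega(dv)$.*

1. *If $f,h\le1$, then $k(u,w)\ge\big(2\omega(f(u,\cdot))-1\big)_+\big(2\omega(h(\cdot,w))-1\big)_+$.*
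2. *There are measurable functions $a,c$ with values in $[0,1]$ such that $k(u,w)\ge a(u)c(w)$. Here $a(u)>0$ whenever $\omega\{f(u,\cdot)>0\}>2/3$, and $c(w)>0$ whenever $\omega\{h(\cdot,w)>0\}>2/3$. If $f,h,\omega$ depend measurably on a parameter, so do $a$ and $c$.*

*Proof.* (1) Let $s=\omega(f(u,\cdot))$ and $t=\omega(h(\cdot,w))$. We may assume $s,t\ge1/2$. Since $fh\ge f+h-1$, we have $k\ge s+t-1$, and
$$s+t-1-(2s-1)(2t-1)=(1-s)(2t-1)+(1-t)(2s-1)\ge0.$$

(2) Let $i(u)$ be the least integer $i\ge1$ with $\omega\{f(u,\cdot)\ge1/i\}\ge2/3$, or $\infty$ if there is none. Define $j(w)$ in the same way from $h$. Two sets of measure at least $2/3$ meet in a set of measure at least $1/3$, so $k(u,w)\ge1/(3i(u)j(w))$. Take $a=1/(2i)$ and $c=1/(2j)$. ∎

**Lemma A.2.** *Let $L$ and $R$ be conditionally independent given $W$. If $L_0$ is a function of $L$ and $R_0$ is a function of $R$, then $L$ and $R$ are conditionally independent given $(W,L_0,R_0)$.*

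*Proof.* The conditional law of $L$ given $(W,R)$ depends only on $W$. Hence its conditional law given $(W,L_0,R)$ depends only on $(W,L_0)$, and so equals its conditional law given $(W,L_0,R_0)$. ∎

## Appendix B. Notation list

| Symbol | Meaning | Section |
|---|---|---|
| $Z_n$, $\Theta$ | The pair $(X_n,Y_n)$; the shift | 2.1 |
| $P$, $\pi$, $\lambda$ | Transition kernel; invariant law; stationary law of $X_0$ | 2.2 |
| $\mu^Y$, $\mu_w$ | Law of $Y_0$, and of $X_0$ given $Y_0=w$, under $\mu$ | 2.2 |
| $\beta_n$, $\psi$ | Mixing coefficient of the chain; rate function | 2.2 |
| $s_k(\mu)$ | Mass of the $\pi$-singular part of $\mu P^k$ | 2.2 |
| $\Pi_n^\mu$, $\rho^n_y$ | The filter; law of $(X_0,X_n)$ given $Y_{0,n}=y$ | 2.3 |
| $b_n$, $b_n^*$ | Conditional mixing coefficients | 2.3 |
| $P_0$, $Q$, $g$ | Reference kernels and transition density | 2.4 |
| $p_n$, $H_n$ | Lebesgue decomposition of $P_0^n$ | 2.4 |
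| $\Gamma$, $\Delta_n$ | Kernel of $(\Pi^\mu_n,Y_n)$; distance between two filters | 2.4 |
| $q$, $\phi$ | A cut; its score | 2.4, 3.2 |
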